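\documentstyle[aps,preprint]{revtex}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ep}{\epsilon}

\begin{document}
\draft
\title{Ground States of Boson-Fermion Stars with Finite Self-interaction
in (2+1) dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a complex scalar field with an arbitrary finite self-coupling
and degenerate fermions in $(2+1)$ dimensional gravity with a negative
cosmological constant. The mass is minimized at fixed particle numbers over
all maximal initial data, with no symmetry assumed. We prove that an infimum
below the black hole threshold is attained, and that every minimizer is a
static, circularly symmetric, nodeless star. These stars exist for every
cosmological constant, and their binding energy is negative under an explicit
condition. As the coupling grows they approach the exact solutions of Sakamoto
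and Shiraishi, and we find the leading correction to the mass.
\end{abstract}

\section{introduction}

Gravity in $(2+1)$ dimensions has no local degrees of freedom, so that
questions about relativistic stars can be pursued much further than in four
dimensions. Sakamoto and Shiraishi found boson stars~\cite{KS} and
boson-fermion stars~\cite{SS} in closed form, and showed that the binding
energy can be negative for a small negative cosmological constant. They assumed
circular symmetry and took the limit of infinite self-coupling~\cite{CSW},
in which the gradient energy drops out and the scalar field acts as a fluid.
Finite coupling was left as a numerical problem.

Fluid stars have been constructed for a general equation of
state~\cite{fluid}. Boson stars which keep the gradient energy have been
obtained numerically~\cite{AR,num}, and recently in closed form for massless
fields~\cite{Russo}. All these works start from a symmetric ansatz. So does the
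holographic identification of boson stars with the lightest states of given
charge~\cite{charge}. Without symmetry, the positive energy theorem~\cite{CCQW}
bounds the mass by that of anti-de Sitter space, whatever the particle numbers
are. Stars are known to minimize the energy at fixed particle number when
gravity is Newtonian~\cite{LY}, but we know of no such theorem for the
Einstein-Klein-Gordon system without symmetry.

In the present paper we remove both assumptions of Ref.~\cite{SS}.
For every finite coupling, we prove that the lightest configuration with given
particle numbers is a static star whenever some configuration lies below the
black hole threshold. The competitors may rotate and may have any shape.

The main difficulty is the gradient energy. It curves space and so changes
the isoperimetric inequality by which one would estimate it. We use the
inequality of Topping~\cite{Top} and the symmetrization of P\'olya and
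Szeg\H{o}~\cite{PS}. Rearranging a weight along with the function is an idea
from the theory of degenerate elliptic equations~\cite{AT}. The new step is to
symmetrize with respect to the area divided by a trial lapse, and to fix this
lapse self-consistently so that the back reaction cancels.

Section~\ref{sec:2} describes the initial data and the field equations.
A functional for the mass is introduced in Section~\ref{sec:3}, and in
Section~\ref{sec:4} we obtain static stars as its minimizers.
In Section~\ref{sec:5} we prove the main result, that these stars are lighter
than all other data. Bounds on the binding energy are given in
Section~\ref{sec:6}. In Section~\ref{sec:7} we recover the exact solutions and
their first correction. We close with a discussion in Section~\ref{sec:8}.

\section{field equations}
\label{sec:2}

The model is that of Ref.~\cite{SS}. The scalar field $\varphi$ has the
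potential $m_B^2|\varphi|^2+\frac{\lambda}{2}|\varphi|^4$ with $m_B>0$ and
$0\le\lambda<\infty$. The fermions form a degenerate fluid with particle mass
$m_F>0$. The cosmological constant is $-C<0$.

We measure lengths in units of $C^{-1/2}$ and energy densities in units of
$C/(8\pi G)$, and define
\begin{equation}
\psi=m_B\sqrt{\frac{8\pi G}{C}}\,\varphi,\quad
\eta=\frac{\sqrt{C}}{m_B},\quad
\Lambda=\frac{\lambda}{8\pi Gm_B^2},\quad
C_*=\Lambda\eta^2,\quad
\kappa=\frac{C}{2Gm_F^3}.
\end{equation}
The potential and the energy density of fermions with rest-mass density $n$
become
\begin{equation}
V(|\psi|^2)=|\psi|^2+\frac{C_*}{2}|\psi|^4,\qquad
\rho(n)=\frac{2}{3\kappa}\left[(1+\kappa n)^{3/2}-1\right].
\end{equation}
The function $\rho$ is strictly convex and $n\le\rho\le n+\kappa n^2/4$.
The pressure is $P(s)=\max_{n\ge0}[sn-\rho(n)]$, which equals
$(s^3-3s+2)/(3\kappa)$ for $s\ge1$ and vanishes for $s\le1$.

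By {\em data} we mean a solution of the constraints on a maximal slice
$\Sigma$ which is complete, connected and orientable, and has one end.
The metric and $\psi$ are $C^2$, and the other fields are continuous.
Let $K$ be the Gauss curvature and $\Pi$ be $\eta$ times the normal derivative of
$\psi$. Let $n$ be measured by the normal observer. The Hamiltonian constraint
gives
\begin{equation}
\ep\equiv K+1\ \ge\ \eta^2|\nabla\psi|^2+|\Pi|^2+V(|\psi|^2)+\rho(n).
\label{eq:con}
\end{equation}
The difference of the two sides is $\frac12K_{ij}K^{ij}$ plus the kinetic energy
of the fluid. The latter is nonnegative, because at fixed $n$ the fluid energy
grows with the Lorentz factor at the rate
$n\rho'(1-c_s^2v^2)$. Here $v$ is the velocity, $\rho'$ is taken at the rest
density, and the sound speed obeys $c_s^2\le1/2$.

We write $dv$ for the area element divided by $2\pi$. The particle numbers are
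\begin{equation}
q_B\equiv4Gm_BN_B=2\int{\rm Im}(\psi\Pi^*)\,dv,\qquad
q_F\equiv4Gm_FN_F=\int n\,dv .
\end{equation}
We fix $q_B>0$ and $q_F\ge0$ throughout, and put $q=q_B+q_F$.

At infinity we require that $\psi\to0$ and that the metric is
$ds^2+J^2d\theta^2$ with
\begin{equation}
J=\frac12e^s+\frac12m(\theta)e^{-s}+o(e^{-s}),\qquad
\partial_sJ=\frac12e^s-\frac12m(\theta)e^{-s}+o(e^{-s}).
\label{eq:fall}
\end{equation}
The mass $\cM$ is the average of $m(\theta)$~\cite{CCQW}. Our results hold for
every choice of such coordinates. The BTZ mass~\cite{BTZ} is $M_o=\cM/(8G)$,
and the intrinsic mass of Ref.~\cite{SS} is $M_i=(\cM+1)/(8G)$.
The black hole threshold is $\cM=0$. We denote by $\cM_0$ the infimum of $\cM$
over all data with the given $q_B$ and $q_F$.

Suppose that a large curve of constant $s$ has length $2\pi r$ and encloses the
area $2\pi x$. Eq.~(\ref{eq:fall}) and the Gauss-Bonnet theorem show that $\ep$
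is integrable and that
\begin{equation}
\cM=\lim_{s\to\infty}\left[r^2-(x+a)^2\right],\qquad a=\chi-\int\ep\,dv,
\label{eq:mass}
\end{equation}
where $\chi\le1$ is the Euler number of $\Sigma$.

For a static star we use the enclosed area as the radial coordinate. The
spacetime metric and the scalar field are
\begin{equation}
-\alpha^2(x)dt^2+\frac{dx^2}{w(x)}+w(x)d\theta^2,\qquad
\psi=e^{-i\omega t/\eta}f(x).
\end{equation}
With $p=|\Pi|$ and $U=p^2+V(f^2)+\rho(n)$, the field equations are
\begin{eqnarray}
w''&=&2-2\ep,\qquad \ep=\eta^2wf'^2+U,\label{eq:E1}\\
\alpha''&=&-2\eta^2\alpha f'^2,\label{eq:E2}\\
\frac{\alpha'w'}{2\alpha}&=&1+\eta^2wf'^2+p^2-V+P(\mu/\alpha),\label{eq:E3}\\
\eta^2(\alpha wf')'&=&\alpha V'(f^2)f-\frac{\omega^2}{\alpha}f,\label{eq:E4}\\
p&=&\frac{\omega f}{\alpha},\qquad
n=\frac1\kappa\left(\frac{\mu^2}{\alpha^2}-1\right)_+ ,\label{eq:E5}
\end{eqnarray}
where $\mu$ is a constant and $z_+=\max(z,0)$. A regular center requires
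$w(0)=0$ and $w'(0)=2$. Below, integrals without limits over $x$ or $y$ run
from $0$ to $\infty$, and $c$ denotes positive constants.

\section{mass functional}
\label{sec:3}

For a function $\ep(x)\ge0$ with $\int(1+x)\ep\,dx<\infty$ we define
\begin{eqnarray}
a[\ep]&=&1-\int\ep\,dx,\qquad \cM[\ep]=-a[\ep]^2+2\int x\ep\,dx,\label{eq:Me}\\
w[\ep](x)&=&2x+x^2-2\int(x-y)_+\ep(y)\,dy\nonumber\\
&=&(x+a[\ep])^2-a[\ep]^2+2\int\min(x,y)\ep(y)\,dy .\label{eq:w}
\end{eqnarray}
Thus $w=w[\ep]$ solves $w''=2-2\ep$ with a regular center, and
$w-w'^2/4\to\cM[\ep]$ at infinity. If $w>0$ for $x>0$, the metric
$dx^2/w+wd\theta^2$ therefore satisfies (\ref{eq:fall}) with mass $\cM[\ep]$.

We call a {\em trial lapse} a function
\begin{equation}
\beta(x)=a+x-b(x),\qquad b(x)=\int(y-x)_+\,\sigma(dy),
\end{equation}
where $a$ is any constant and $\sigma=-\beta''$ is a signed measure on $(0,\infty)$
with $\int(y+y^2)|\sigma|<\infty$. We have $b(0)=\int y\,\sigma$ and
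$2\int b\,dx=\int y^2\sigma$. Exchanging the order of integration gives
\[
2\int b\ep\,dx=\int(2y+y^2-w[\ep])\,\sigma .
\]
Together with (\ref{eq:Me}), this yields the identity
\begin{equation}
\cM[\ep]+(a-a[\ep])^2=a^2-2\beta(0)+2\int b\,dx+2\int\beta\ep\,dx
-\int w[\ep]\,\sigma .
\label{eq:id}
\end{equation}

This suggests the functional
\begin{equation}
\cF(\beta,f,p,n)=a^2-2\beta(0)+2\int b\,dx+2\int\beta U\,dx ,
\label{eq:F}
\end{equation}
in which $w$ does not appear. If $\ep=\eta^2wf'^2+U$ with $w=w[\ep]$,
Eq.~(\ref{eq:id}) reads
\begin{equation}
\cM[\ep]+(a-a[\ep])^2=\cF-\int w\,(\sigma-2\eta^2\beta f'^2dx).
\label{eq:id2}
\end{equation}

We call $(\alpha,f,p,n)$ {\em admissible} if $\alpha$ is a trial lapse with
$\alpha(0)>0$ and $\sigma\ge0$, the functions $f\in H^1_{\rm loc}(0,\infty)$, $p$
and $n\ge0$ are real, $\cF$ is finite, and
\begin{equation}
\sigma\ge2\eta^2\alpha f'^2dx,\qquad 2\int fp\,dx=q_B,\qquad\int n\,dx=q_F .
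\label{eq:adm}
\end{equation}
Then $\alpha\ge\alpha(0)+x$, so that $(1+x)U$ and $(x+x^3)f'^2$ are integrable.
The infimum of $\cF$ over admissible configurations is denoted by $\cF_{\min}$.

\section{static solutions}
\label{sec:4}

In this section we assume $\cF_{\min}<0$.

We first show that the infimum is attained. Along a minimizing sequence we have
$\cF\le-c$, that is,
\begin{equation}
a^2+2\int b\,dx+2\int\alpha U\,dx\le2\alpha(0)-c\le2a-c .
\end{equation}
Hence $\alpha(0)$ stays away from zero, while $a$, $b(0)$, $\int b\,dx$,
$\int(1+x)U\,dx$ and $\int xf'^2dx$ are bounded. Along a subsequence, $a$
converges and the convex functions $b$ converge locally uniformly on
$(0,\infty)$. Moreover $f$ converges locally uniformly and weakly in
$H^1_{\rm loc}$, $p$ weakly in $L^2$, and $n$ weakly in $L^{3/2}$.
The same bounds give
\begin{equation}
f^2\le c(1+|\ln x|)\quad(x<1),\qquad\int_x^\infty(f^2+n)\,dy\le c/x .
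\label{eq:log}
\end{equation}
Thus $f$ converges in $L^2$, and both particle numbers are preserved.
The inequality in (\ref{eq:adm}) and the integrals in (\ref{eq:F}) pass to the
limit by lower semicontinuity, and $\alpha(0)$ can only jump upward.
The limit is therefore a minimizer. Changing the signs of $f$ and $p$ where
$f<0$, we may take $f\ge0$.

Now let $(\alpha,f,p,n)$ be any minimizer with $f\ge0$. To construct the spatial
metric, we solve $w=w[\eta^2wf'^2+U]$, using the first line of (\ref{eq:w}).
This is a linear Volterra equation for $w/x$, whose kernel is bounded by the
integrable function $2\eta^2yf'(y)^2$. It has a unique solution, and
$|w|\le c(x+x^2)$.

The solution is positive for $x>0$. Indeed, if $x_1>0$ were its first zero, then
\begin{equation}
d(\alpha w'-\alpha'w)=\alpha w''dx+w\sigma\ge2\alpha(1-U)\,dx
\end{equation}
on $(0,x_1)$. Since $w'(x_1)\le0$, integration would give
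$\int\alpha U\,dx\ge\alpha(0)$, and so $\cF\ge0$.

It follows that $\ep=\eta^2wf'^2+U\ge0$, and (\ref{eq:id2}) gives
$\cM[\ep]\le\cF_{\min}<0$. We also have $a[\ep]>0$, since otherwise
(\ref{eq:w}) would give $w(-a[\ep])\le\cM[\ep]<0$.

Next we solve, from infinity inward, the Volterra equation
\begin{equation}
\hat\alpha(x)=a[\ep]+x-2\eta^2\int(y-x)_+\hat\alpha f'^2dy .
\label{eq:volt}
\end{equation}
Its solution is continuous on $[0,\infty)$ because $(y+y^2)f'^2$ is integrable.
Suppose that $\hat\alpha$ has a zero. Let $\beta$ equal $\hat\alpha$ beyond the
last zero and vanish before it. Then $\beta(0)=0$, $0\le\beta\le a[\ep]+x$ and
$-\beta''\le2\eta^2\beta f'^2$. Eq.~(\ref{eq:id2}) gives
$\cM[\ep]\ge\cF(\beta,f,p,n)\ge0$, a contradiction.

Therefore $(\hat\alpha,f,p,n)$ is admissible, and its value of $\cF$ is
$\cM[\ep]$. By minimality, $\cM[\ep]=\cF_{\min}$. Returning to (\ref{eq:id2})
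with $\beta=\alpha$, we conclude that $a=a[\ep]$ and
$\sigma=2\eta^2\alpha f'^2dx$. This proves (\ref{eq:E1}) and (\ref{eq:E2}).

Minimization over $p$ and $n$ at fixed $\alpha$ and $f$ gives (\ref{eq:E5}),
with
\begin{equation}
\omega=\frac{q_B}{2I},\qquad\int\alpha p^2dx=\frac{q_B^2}{4I},\qquad
I=\int\frac{f^2}{\alpha}\,dx .
\end{equation}
To vary the scalar field, put $f_t=f+th$ with $h\in C_c^\infty(0,\infty)$.
Let $\alpha_t$ solve (\ref{eq:volt}) for $f_t$, and let
$p_t=\omega_tf_t/\alpha$ with $\omega_t$ fixed by $q_B$. This configuration is
admissible for small $t$, and $\alpha_t-\alpha=O(t)$ uniformly.
Applying (\ref{eq:id}) to $\beta=\alpha_t$ and the unperturbed $\ep$, we get
\begin{equation}
\cF(\alpha_t,f_t,p_t,n)-\cF_{\min}
=2\int\alpha_t\left(\eta^2wf_t'^2+U_t-\ep\right)dx .
\end{equation}
The term of first order in $t$ must vanish. This is the weak form of
(\ref{eq:E4}).

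The equations now show that $\alpha$, $w$ and $f$ are $C^2$ for $x>0$, and smooth
except at the surface of the fermions. Since $f\ge0$ solves a linear equation
of second order and is not zero, it is positive. It tends to zero at infinity,
since $f^2$ and $f'^2$ are integrable there.

Near the center, the right side of (\ref{eq:E4}) grows at most like a power of
$|\ln x|$ by (\ref{eq:log}). Thus $\alpha wf'$ has a limit, and this limit is zero
because $xf'^2$ is integrable. It follows that $f$ is bounded, and that
$\eta^2\alpha wf'/x$ is the average of the right side of (\ref{eq:E4}) over
$(0,x)$. By iteration, $f$, $\alpha$ and $w/x$ are smooth up to $x=0$. The center
is then smooth in the Cartesian coordinates $\sqrt{2x}(\cos\theta,\sin\theta)$.

Eq.~(\ref{eq:E3}) remains. Consider
\begin{equation}
H=\frac12\alpha'w'-\alpha\left(1+\eta^2wf'^2+p^2-V+P\right).
\end{equation}
The other equations and $d(\alpha P)/d\alpha=-\rho$ give $H'=0$.
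At infinity $\alpha'=1+O(x^{-2})$, and therefore
$\frac12\alpha'w'-\alpha\to a[\ep]-a=0$. The other terms of $H$ are integrable.
Hence $H=0$.

We have shown that {\em every minimizer of $\cF$ with $f\ge0$ is a regular,
nodeless, static star of mass $\cF_{\min}$}. It has $w=\alpha^2+\cM+o(1)$ at
infinity, so the metric approaches the BTZ form, as was anticipated in
Ref.~\cite{SS}.

\section{stability of boson-fermion stars}
\label{sec:5}

We now take arbitrary data with $\cM<0$ and show that $\cM\ge\cF_{\min}$.

\medskip\noindent
{\em Step {\em a):} the isoperimetric inequality}

Let $\ep^*(x)$ be the decreasing rearrangement of $\ep$ with respect to $dv$.
With $a$ from (\ref{eq:mass}), put
\begin{equation}
w(x)=(x+a)^2-a^2+2\int\min(x,y)\ep^*(y)\,dy .
\end{equation}

We use the theorem of Fiala and Hartman on parallel curves~\cite{FH}.
Let $D$ be a smooth compact domain on a smooth surface, and let $D_s$ be the set
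of its points at distance more than $s$ from $\partial D$. Write $2\pi x(s)$ for
the area of $D_s$ and $2\pi r(s)$ for the length of its boundary. Then $x$ is
absolutely continuous with $x'=-r$. As long as $D_s$ is nonempty, $r$ agrees
almost everywhere with a function of bounded variation which starts from $r(0)$
and satisfies, in the sense of measures,
\begin{equation}
dr\le\left[-\chi(D_s)+\int_{D_s}K\,dv\right]ds .
\end{equation}

Let $D$ be connected, with one boundary curve and Euler number $\chi$.
The collar $D\setminus D_s$ is connected and has at least two boundary curves,
so $\chi(D_s)\ge\chi$. Also $\int_{D_s}\ep\,dv\le\int_0^{x(s)}\ep^*dy$.
Thus $dr\le-\frac12w'(x)\,ds$, and $r^2-w(x)$ does not increase with $s$.
Since $x(s)$ decreases continuously to zero, we obtain
\begin{equation}
r(0)^2\ge w(x(0))-w(\xi)\qquad\mbox{for all }0\le\xi\le x(0).
\label{eq:iso0}
\end{equation}
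This extends to $C^2$ metrics and boundaries by approximation.
The case $\xi=0$ is Topping's inequality~\cite{Top}.

We exhaust $\Sigma$ by such domains and use (\ref{eq:mass}). The choice $\xi=0$
gives
\begin{equation}
\cM\ge-a^2+2\int x\ep^*dx ,
\label{eq:Mstar}
\end{equation}
so the integral is finite. If $a\le0$, the choice $\xi=-a$ would give
$\cM\ge0$. Hence $a>0$. This forces $\chi=1$, so that $\Sigma$ is a plane,
$a=a[\ep^*]<1$, $w=w[\ep^*]$ and $\cM\ge\cM[\ep^*]$.

Since $a>0$, the function $w$ is increasing, $w\ge2ax+x^2$, and $w/x^2$ is
decreasing. The last property makes $\sqrt w$ subadditive. Given a bounded open
set with $C^2$ boundary, we fill its holes and apply (\ref{eq:iso0}) to each of the
resulting discs. If the set has area $2\pi v$ and perimeter $2\pi r$, we find
\begin{equation}
r^2\ge w(v).
\label{eq:iso}
\end{equation}

\medskip\noindent
{\em Step {\em b):} symmetrization with a given lapse}

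By Ryff's theorem~\cite{Ryff}, there is a measure-preserving Borel map $y$ from
$\{\ep>0\}$ to the interval $\{\ep^*>0\}$ such that $\ep=\ep^*(y)$ almost
everywhere. By (\ref{eq:con}), all matter fields vanish outside $\{\ep>0\}$.

Let $\beta(x)$ be continuous and nondecreasing, with $a^2/4\le\beta\le a+x$.
Put $f=|\psi|$. For $0<\tau<\max f$, the set $\Omega_\tau=\{f>\tau\}$ is bounded.
We denote its area by $2\pi v(\tau)$ and its perimeter by $2\pi r(\tau)$.
We define $X(\tau)$ and $\zeta(\tau)$ by
\begin{equation}
\int_0^{X(\tau)}\frac{dx}{\beta(x)}=\int_{\Omega_\tau}\frac{dv}{\beta(y)},\qquad
\zeta(\tau)=\frac1{2\pi}\oint_{f=\tau}\frac{dl}{\beta(y)|\nabla f|}.
\label{eq:X}
\end{equation}
Since $\beta$ is nondecreasing and $y$ preserves measure,
\begin{equation}
X(\tau)\le v(\tau),\qquad
\int_{\Omega_\tau}\beta(y)\,dv\ge\int_0^{v(\tau)}\beta\,dx
\ge\int_0^{X(\tau)}\beta\,dx .
\label{eq:bath}
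\end{equation}

The symmetrized field $\tilde f(x)$ is defined by
$\{\tilde f>\tau\}=[0,X(\tau))$. By Sard's theorem and the coarea formula, the
integrals on the two sides of the first equation in (\ref{eq:X}) have the
derivative $-\zeta(\tau)<0$ for almost all $\tau$. The inverse of a monotone
function with nonzero derivative almost everywhere is absolutely continuous.
Thus $\tilde f$ is locally absolutely continuous, and
\begin{equation}
\int k(x)\beta\tilde f'^2dx=\int k(X(\tau))\frac{d\tau}{\zeta(\tau)}
\label{eq:push}
\end{equation}
for every Borel function $k\ge0$.

The Schwarz inequality on each level curve, followed by (\ref{eq:iso}) and
(\ref{eq:bath}), gives
\begin{equation}
\int\beta(y)|\nabla f|^2dv\ge\int\frac{r^2}{\zeta}\,d\tau
\ge\int\frac{w(v)}{\zeta}\,d\tau\ge\int\frac{w(X)}{\zeta}\,d\tau
=\int\beta w\tilde f'^2dx .
\label{eq:grad}
\end{equation}
Integrating (\ref{eq:bath}) against $dV(\tau^2)$, we get
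\begin{equation}
\int\beta(y)V(f^2)\,dv\ge\int\beta V(\tilde f^2)\,dx .
\label{eq:pot}
\end{equation}
By construction, $I=\int f^2/\beta(y)\,dv$ equals $\int\tilde f^2/\beta\,dx$.
We put $\tilde p=q_B\tilde f/(2I\beta)$. Then $2\int\tilde f\tilde p\,dx=q_B$, and
the Schwarz inequality gives
\begin{equation}
\int\beta(y)|\Pi|^2dv\ge\frac{q_B^2}{4I}=\int\beta\tilde p^2dx .
\label{eq:kin}
\end{equation}
Finally, let $\tilde n\,dx$ be the image of $n\,dv$ under $y$. The fermion number
is unchanged, and Jensen's inequality gives
$\int\beta(y)\rho(n)\,dv\ge\int\beta\rho(\tilde n)\,dx$.

Adding these inequalities and using (\ref{eq:con}), we obtain
\begin{equation}
\int\beta\ep^*dx\ge\int\beta\left(\eta^2w\tilde f'^2+\tilde U\right)dx ,
\label{eq:sym}
\end{equation}
where $\tilde U$ is formed from $\tilde f$, $\tilde p$ and $\tilde n$.

\medskip\noindent
{\em Step {\em c):} the self-consistent lapse}

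The function $w$ in (\ref{eq:sym}) belongs to the original data, not to the
symmetrized fields. It will drop out of (\ref{eq:id}) if $\beta$ solves
(\ref{eq:E2}) with $\tilde f$. As $\tilde f$ itself depends on $\beta$, this is a
fixed point problem.

Let $\zeta_0$ be the function $\zeta$ for $\beta=a+x$. Every weight allowed in
Step b) has $\zeta\ge\zeta_0$. Eq.~(\ref{eq:grad}) shows that
\begin{equation}
\eta^2\int(2av+v^2)\frac{d\tau}{\zeta_0}\le\int(a+x)\ep^*dx<\infty .
\label{eq:dom}
\end{equation}
Hence $\bar b(x)=2\eta^2\int(v(\tau)-x)_+\,d\tau/\zeta_0$ is bounded and tends to
zero at infinity. Let ${\cal B}$ be the set of continuous nonincreasing functions
$b$ on $[0,\infty)$ with $0\le b\le\bar b$. It is convex and closed in the uniform
norm. For $b\in{\cal B}$ we put
\begin{equation}
\beta=\max\left(a+x-b,\ \frac{a^2}{4}\right),\qquad
(Tb)(x)=2\eta^2\int(X(\tau)-x)_+\frac{d\tau}{\zeta(\tau)},
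\end{equation}
where $X$ and $\zeta$ are computed with this $\beta$.

Since $X\le v$ and $\zeta\ge\zeta_0$, the map $T$ sends ${\cal B}$ into itself, and
\begin{equation}
|Tb(x)-Tb(x')|\le2\eta^2\int\min(|x-x'|,v(\tau))\frac{d\tau}{\zeta_0}.
\end{equation}
By (\ref{eq:dom}) and the Arzel\`a-Ascoli theorem, the image of $T$ is relatively
compact. If $b_j\to b$ uniformly, then $\beta_j/\beta\to1$ uniformly. The functions
$X$ and $\zeta$ then converge pointwise, and $Tb_j\to Tb$ uniformly by dominated
convergence. Schauder's theorem provides a fixed point $b=Tb$.

Put $\alpha=a+x-b$. By (\ref{eq:push}) and (\ref{eq:dom}), this is an increasing
trial lapse with $-\alpha''=2\eta^2\beta\tilde f'^2$. Its truncation $\beta$ is also a
trial lapse, and $-\beta''\le2\eta^2\beta\tilde f'^2$. We insert $\beta$ and
$\ep^*$ into (\ref{eq:id}) and use (\ref{eq:sym}). The result is
\begin{equation}
0>\cM\ge\cM[\ep^*]\ge\cF(\beta,\tilde f,\tilde p,\tilde n)\ge a^2-2\beta(0).
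\label{eq:chain}
\end{equation}
Thus $\beta(0)>a^2/2$, and the truncation is inactive: $\beta=\alpha$.
The symmetrized configuration is admissible, which proves $\cM\ge\cF_{\min}$.

\medskip\noindent
{\em Step {\em d):} the case of equality}

Suppose that $\cM=\cF_{\min}<0$. Then $(\alpha,\tilde f,\tilde p,\tilde n)$ is one
of the stars of Section~\ref{sec:4}. We must show that the data are a static
slice of this star.

First, $\tilde f'<0$ for $x>0$. Indeed, since $\tilde f'\le0$, at a zero of
$\tilde f'$ we would have $\tilde f''=0$. By (\ref{eq:E4}), the function
$\alpha^2V'(\tilde f^2)-\omega^2$ would vanish there, with the positive derivative
$2\alpha\alpha'V'$. Then $\tilde f'$ would be positive just beyond that point.

All inequalities leading to (\ref{eq:sym}) are now equalities. From
(\ref{eq:con}), the extrinsic curvature vanishes, the fluid is at rest, and
$|\nabla\psi|=|\nabla f|$. Since $\alpha$ is strictly increasing, equality in
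(\ref{eq:pot}) means that $\Omega_\tau=\{y<X(\tau)\}$ up to null sets, for
almost all $\tau$. Hence $f=\tilde f(y)$ almost everywhere on $\{\ep>0\}$.
Equality in (\ref{eq:kin}) and in Jensen's inequality gives
$\Pi=-i\omega\psi/\alpha(y)$ and $n=\tilde n(y)$.
Equality in (\ref{eq:grad}) makes $|\nabla f|$ constant on almost every level curve,
and gives $|\nabla f|^2=(w\tilde f'^2)(y)$.

It follows that $\ep^*=\eta^2w\tilde f'^2+\tilde U$. By uniqueness for the Volterra
equation, $w$ is the metric function of the star. We may take
$y=\tilde f^{-1}(f)$ on $\{f>0\}$, and the above relations then hold there
pointwise by continuity.

The function $s=\int_0^ydx/\sqrt w$ is $C^2$ with $|\nabla s|=1$ wherever
$0<s<\infty$. It is thus 1-Lipschitz along paths, and it diverges as $f\to0$.
Therefore $f>0$ on all of $\Sigma$, and the phase of $\psi$ is constant.
Following the gradient lines, we see that $s$ is the distance from the set
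where $f$ is maximal. The area of $\{s<s_0\}$ is $\pi s_0^2(1+o(1))$ as $s_0\to0$,
so this set is a single point. The distance from it is differentiable elsewhere,
so it has no cut locus. The curvature $K=\ep^*(y)-1$ depends only on $s$.
By the Jacobi equation, the metric is $dx^2/w+wd\theta^2$ with $x=y$, as required.

\medskip\noindent
{\em Step {\em e):} the threshold}

If $\cF_{\min}\ge0$, Steps a)--c) show that all data have $\cM\ge0$.
This bound is sharp. Take circularly symmetric data with $K_{ij}=0$,
$\psi=f$ real, $\Pi=-if$, and the fluid at rest. Let $f$ and $n$ be fixed bump functions
of $x/L$, with amplitudes of order $L^{-1/2}$ and $L^{-1}$ chosen to give $q_B$
and $q_F$. For large $L$ we have $\ep\le1$, so $w$ is positive and increasing.

At a point $x_1$ outside this matter, add a thin layer in which $\psi=0$ and
$\int|\Pi|^2dx=e_1$. It carries neither particles nor momentum.
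As its width shrinks, the exterior mass tends to
$w(x_1)-(w'(x_1)/2-e_1)^2$. We can choose $e_1>w'(x_1)/2$ so that this is an
arbitrarily small positive number. Outside the layer $w=(x+a)^2+\cM$ stays
positive, so the data are complete. Hence $\cM_0=0$ in this case.

\medskip
Collecting these steps, we arrive at the main result.

{\em For every $\lambda\ge0$, $C>0$, $N_B>0$ and $N_F\ge0$, the infimum of the mass
over all data is}
\begin{equation}
\cM_0=\min(\cF_{\min},0).
\label{eq:main}
\end{equation}
{\em If $\cM_0<0$, it is attained. Every data set which attains it is a static
slice of a regular, circularly symmetric star, in which $\psi$ has constant phase
and $|\psi|$ is positive and strictly decreasing.}

We call these stars ground states.

\section{binding energy}
\label{sec:6}

We next find particle numbers for which $\cM_0<0$, and estimate the binding energy
$E_b=M_i-m_BN_B-m_FN_F$.

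Eq.~(\ref{eq:con}) implies $\ep\ge2\,{\rm Im}(\psi\Pi^*)+n$. Data with $\cM<0$
therefore have $0<a\le1-q$. Thus $\cM_0=0$ for $q\ge1$, while for $q<1$
Eq.~(\ref{eq:Mstar}) gives $\cM_0\ge-(1-q)^2$.

For an upper bound when $q<1$, we take circularly symmetric data as in Step e),
now with
\begin{equation}
f^2=p^2=\frac{q_B}{2L}e^{-x/L},\qquad n=\frac{q_F}{L}e^{-x/L}.
\end{equation}
As long as $w\ge0$ we have $w\le2x+x^2$, and so
\begin{equation}
\ep\le\bar\ep\equiv\eta^2(2x+x^2)f'^2+2f^2+\frac{C_*}{2}f^4+n+\frac\kappa4n^2 .
\end{equation}
We introduce
\begin{equation}
\delta^2=\eta^2+\frac{C_*}{4}+\frac\kappa2
=C\left(\frac1{m_B^2}+\frac{\lambda}{32\pi Gm_B^4}+\frac1{4Gm_F^3}\right),\qquad
\Delta=2\delta(1+\delta)^2 .
\end{equation}
Elementary integration gives
\begin{equation}
\int\bar\ep\,dx\le q+\frac{q\delta^2}{4}\left(1+\frac1L\right),\qquad
\int x\bar\ep\,dx\le qL+\frac{q\delta^2}{4}(2+3L).
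\end{equation}
Choose $L=\delta/2$ and suppose that $q\Delta<(1-q)^2$. Then
$\int\bar\ep\,dx<1$, so $w$ never returns to zero. Eq.~(\ref{eq:id}) with
$\beta=1-q+x$ yields
\begin{equation}
\cM\le-(1-q)^2+2q\left(\delta+\frac34\delta^2+\frac38\delta^3\right)
\le-(1-q)^2+q\Delta .
\end{equation}

We conclude that {\em a ground state exists whenever $q<1$ and $q\Delta<(1-q)^2$.
In terms of the rest mass $M_r=m_BN_B+m_FN_F=q/(4G)$, its binding energy
satisfies}
\begin{equation}
-2GM_r^2\le E_b\le-2GM_r^2+\frac{\Delta}{2}M_r .
\label{eq:Eb}
\end{equation}
{\em In particular, $E_b<0$ if also $\Delta<q$.}

Both conditions hold at $q=1/2$, for any ratio of fermions to bosons, when
$\delta\le1/6$. This extends the conclusion of Ref.~\cite{SS} on negative binding
energy to every finite coupling, including $\lambda=0$. As $C\to0$, ground states
exist for every fixed $M_r<1/(4G)$, and $E_b\to-2GM_r^2$. Neither the range of $M_r$
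nor the lower bound in (\ref{eq:Eb}) can therefore be improved uniformly in $C$.

For any $C$, however large, the condition $q\Delta<(1-q)^2$ holds at small $q$.
In Ref.~\cite{SS}, a positive binding energy was taken to exclude stable stars for
large $C$. The meaning of this criterion was questioned in Ref.~\cite{AR}.
Our result shows that it fails: whatever the sign of $E_b$, a ground state
has no lighter configuration into which it could decay. Particles cannot be
removed to infinity in anti-de Sitter space at the cost of their rest mass alone.

\section{large self-interaction}
\label{sec:7}

We now let $\Lambda\to\infty$ at fixed $C_*>0$, $\kappa$, $q_B$ and $q_F$.
Then $\eta^2=C_*/\Lambda\to0$.

The exact solutions of Ref.~\cite{SS} solve (\ref{eq:E1})--(\ref{eq:E5}) with
$\eta=0$. For given $\omega$ and $\mu$, define
\begin{equation}
u(z)=\frac1{C_*}\left(\frac{\omega^2}{z^2}-1\right)_+,\qquad
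\cP(z)=\frac{C_*}{2}u(z)^2+P(\mu/z).
\end{equation}
The solution has $\alpha=A+x$, $f^2=u(\alpha)$ and $w=w_\infty\equiv w[U]$,
where $A<\omega$ and $A[1+\cP(A)]=1$. The bosons end at $x_B=\omega-A$.
Their circumferential radius $R_B$ is given by $CR_B^2=w_\infty(x_B)$.

On this solution $U=-d(\alpha\cP)/d\alpha$ and
$\alpha(U+\cP)=2\omega fp+\mu n$. Integrating by parts, we find $a[U]=A$ and
\begin{equation}
\cM_\infty=2\int_A^\infty z\cP\,dz-A^2,\qquad
\omega q_B+\mu q_F=A+\cM_\infty ,
\label{eq:exact}
\end{equation}
where $\cM_\infty$ is its mass. This reproduces the mass formula of Ref.~\cite{SS}
when $\omega^2=A^2(1+\varphi_{*0}^2)$ and $\mu=A\tilde\mu_0$.
We fix any such solution with $\cM_\infty<0$.

Take an admissible configuration at finite $\Lambda$ with the same particle numbers.
Write $\alpha(0)=\nu A$ and $z=A+x/\nu$, and put
\begin{equation}
\cR=zU-2\omega fp-\mu n+z\cP(z).
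\end{equation}
Completing squares, we have
\begin{equation}
\cR\ge z\left(p-\frac{\omega f}{z}\right)^2+\frac{C_*z}{2}\left(f^2-u(z)\right)^2
+\left[z\rho(n)-\mu n+zP(\mu/z)\right],
\label{eq:R}
\end{equation}
with equality where $z\le\omega$ or $f=0$. The last bracket is nonnegative.
We substitute $\alpha=\nu A+x+\int\min(x,y)\,\sigma(dy)$ into (\ref{eq:F})
and use (\ref{eq:exact}). This gives the exact decomposition
\begin{eqnarray}
\cF&=&\cM_\infty+|\cM_\infty|(1-\nu)^2+2\nu\int\cR\,dx+b(0)^2+\int W\sigma ,
\label{eq:dec}\\
W(y)&=&y^2+2\nu Ay+2\int\min(x,y)U(x)\,dx .
\end{eqnarray}
Every term after the first is nonnegative, and the last is positive.
Hence $\cM_0>\cM_\infty$ at every finite coupling.

The excess comes from the surface of the bosons, where the exact profile has
logarithmically divergent gradient energy. The same effect is known for trapped
condensates~\cite{DPS}. We put $d=\eta^{2/3}$ and bound the excess from both sides.

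For the upper bound take $\nu=1$ and the exact $n$. Let $f=\sqrt{u(A+x)}$ up to
$x_B-d$, and let $f$ fall linearly to zero at $x_B$. Take $p$ proportional to
$f/(A+x)$ and normalized by $q_B$. Then $\int\cR\,dx=O(d^3)=O(\eta^2)$
and $W=w_\infty+O(d^2)$. Choose $\sigma=2\eta^2(A+x+\eta)f'^2dx$.
This is admissible for small $\eta$, because $b(0)=O(\eta^2\ln\Lambda)<\eta$.
For $x<x_B-d$ we have $f'^2=[2C_*\omega(x_B-x)]^{-1}+O(1)$, and the last
interval contributes $O(1)$ to $\int f'^2dx$. Therefore
\begin{equation}
\cM_0\le\cM_\infty+\frac{\eta^2w_\infty(x_B)}{C_*}\ln\frac1d+O(\eta^2)
=\cM_\infty+\frac{w_\infty(x_B)}{3}\frac{\ln\Lambda}{\Lambda}+O(\Lambda^{-1}).
\label{eq:up}
\end{equation}
In particular, a ground state exists for large $\Lambda$.

For the lower bound we apply (\ref{eq:dec}) to any ground state. By (\ref{eq:up}),
each nonnegative term is $O(\ln\Lambda/\Lambda)$. Thus $\nu\to1$,
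$\int(y+y^2)\sigma\to0$, and $\alpha-(A+x)\to0$ uniformly. Eq.~(\ref{eq:R}) gives
\begin{equation}
\|f^2-u(z)\|_{L^2}=O(\eta\sqrt{\ln\Lambda}),
\label{eq:L2}
\end{equation}
and shows that $f$, $p$ and $n$ converge locally in measure to the exact profiles.
The integral $\int(\nu A+x)U\,dx$ also converges to its exact value, since $\cF$
does. By Scheff\'e's lemma, $U$ converges in $L^1$. As $\eta^2\int wf'^2dx\to0$,
both $W$ and $w$ tend to $w_\infty$ locally uniformly.

Put $s=\nu x_B-x$, so that $u(z)=2s/(C_*\omega\nu)+O(s^2)$ for $s\ge0$.
Fix $s_1$ with $0<s_1<x_B$. Let $h(s)$ equal $s/(2d^2)$ on $[0,d]$ and $1/(2s)$ on
$[d,s_1/2]$, and let it fall linearly to zero at $s_1$.
From $(\partial_sf-hf)^2\ge0$ we get
\begin{equation}
\int_0^{s_1}f'^2ds\ge-\int_0^{s_1}(\partial_sh+h^2)f^2ds .
\end{equation}
The kernel $-(\partial_sh+h^2)$ equals $1/(4s^2)$ on $[d,s_1/2]$, and its $L^2$ norm
is $O(d^{-3/2})=O(1/\eta)$. By (\ref{eq:L2}), we may replace $f^2$ by $u(z)$
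with an error $O(\sqrt{\ln\Lambda})$. Hence
\begin{equation}
\int_0^{s_1}f'^2ds\ge\frac{\ln(1/d)}{2C_*\omega\nu}-O(\sqrt{\ln\Lambda}).
\end{equation}
On this interval, $\alpha W\ge(\omega-s_1)w_\infty(x_B-s_1)-o(1)$.
We insert these bounds into $\int W\sigma=2\eta^2\int\alpha Wf'^2dx$, and let first
$\Lambda\to\infty$ and then $s_1\to0$. This gives the same coefficient as in
(\ref{eq:up}).

Consequently, {\em every exact solution of Ref.~\cite{SS} with $N_B>0$ and negative
BTZ mass $M_o^{\infty}$ is the limit of the ground states with the same particle
numbers. The metric functions converge locally uniformly, $|\psi|^2$ converges in
$L^2(dx)$, and the mass of the ground states is}
\begin{equation}
M_o=M_o^{\infty}+\frac{CR_B^2}{24G}\,\frac{\ln\Lambda}{\Lambda}\,(1+o(1)).
\end{equation}

\section{discussion}
\label{sec:8}

We have proved that boson-fermion stars exist in $(2+1)$ dimensions at every finite
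self-coupling, and that below the black hole threshold the lightest configuration
with given particle numbers is always such a star. Circular symmetry and staticity
are consequences of the minimization. The exact solutions give a lower bound on
the mass at finite coupling and describe the limit of strong coupling.

The quartic form of the potential played no role in
Sections~\ref{sec:3}--\ref{sec:5}. The same proofs apply to any polynomial $V$ with
$V(0)=0$ and $V'>0$ on $[0,\infty)$, which allows an attractive quartic term
stabilized by a sextic one. A negative mass squared, or a direct coupling between
bosons and fermions, would require a different rearrangement.

Our notion of stability is energetic and refers to maximal slices. We have not
studied the evolution in time. We have also not proved that the ground state is
unique at finite $\Lambda$, although Section~\ref{sec:7} shows that all ground
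states have the same limit.

Stars with $M_o>0$ cannot be absolute minimizers, by Step e) of
Section~\ref{sec:5}. Whether they are local minimizers at finite coupling is not
settled here. It would also be interesting to minimize the mass at fixed angular
momentum, where the rotating stars of Refs.~\cite{AR,num} are the natural
candidates.

\end{document}
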